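\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
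\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\lra}{\longrightarrow}
\numberwithin{equation}{section}

\begin{document}
\title{Glueing Grothendieck categories along recollements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the middle term of an arbitrary recollement of abelian categories is a Grothendieck category. Besides the two outer terms being Grothendieck, three conditions are necessary and sufficient: the functor $i^!j_!$ preserves directed unions, the functor $i^*j_*$ satisfies a size condition, and certain $\Ext^2$-classes are detected on the summands of a coproduct. The last condition can be omitted when the middle term has coproducts. We show that the three conditions are independent. In particular, neither the existence of coproducts nor the existence of a generator glues, which answers questions of Parra and Vit\'oria. We apply the criterion to hearts of glued t-structures.
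\end{abstract}
\maketitle

\section{Introduction}
A recollement presents an abelian category $\Acal$ as built from a Serre subcategory $\Ycal$ and the corresponding quotient $\Xcal$. Good properties usually descend from $\Acal$ to $\Xcal$ and $\Ycal$. Whether they can be lifted back depends on how the two pieces are attached, and one would like to read this off from the functors $\Xcal\lra\Ycal$ that the recollement provides. In this paper we do so for the property of being a Grothendieck category.

Recollements originate in the theory of perverse sheaves (\cite{BBD}). MacPherson and Vilonen (\cite{MV}) showed how to construct recollements of abelian categories from a pair of functors $\Xcal\lra\Ycal$, and Franjou and Pirashvili (\cite{FP}) showed that not all recollements arise in this way. The closest predecessor of our work is the paper \cite{PV} of Parra and Vit\'oria. Assuming that $\Acal$ has coproducts, they proved that $\Acal$ is AB5 exactly when $\Xcal$ and $\Ycal$ are AB5 and the recollement is \emph{directed}, a condition on all direct systems of $\Acal$ and on two torsion pairs. They then gave five sufficient conditions for the Grothendieck property to glue: three of them require $i^!$ or $i^*$ to be exact or $i^!$ to commute with direct limits, and two concern hearts in well generated or compactly generated triangulated categories. They left open whether coproducts glue (\cite[after Corollary 3.4]{PV}) and whether generators glue (\cite[Section 4 and Question 4.10]{PV}).

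Much has since been learnt about Grothendieck hearts, notably by Saor\'in and \v{S}\v{t}ov\'i\v{c}ek (\cite{SS}) and by Saor\'in (\cite{Sa}), and Dusman and Pavlov (\cite{DP}) have studied the glueing of local coherence when all three categories are already known to be Grothendieck. As far as we know, no criterion valid for all recollements was available. Our main results are the following.
\medskip

\noindent\textbf{Theorem.} {\it Consider a recollement of abelian categories
\[
\Rcal\colon\qquad \xymatrix@C=0.5cm{
\Ycal \ar[rrr]^{i_*} &&& \Acal \ar[rrr]^{j^*} \ar@/_1.5pc/[lll]_{i^*} \ar@/^1.5pc/[lll]_{i^!} &&& \Xcal \ar@/_1.5pc/[lll]_{j_!} \ar@/^1.5pc/[lll]_{j_*}}
\]
and the following conditions on it.
\begin{itemize}
\item[(U)] The functor $i^!j_!\colon\Xcal\lra\Ycal$ preserves directed unions.
\item[(B)] The functor $i^*j_*\colon\Xcal\lra\Ycal$ is bounded (Definition \ref{def bounded}). For $\Ycal$ AB5, this means that there is a set $\Scal$ of objects of $\Xcal$ such that each $i^*j_*X$ is the sum of the images of the maps $i^*j_*(f)$, for $f\colon S\lra X$ with $S$ in $\Scal$.
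\item[(E)] For every family $(Y_\alpha)$ and every object $Y$ in $\Ycal$, the canonical map
$$\Ext^2_\Acal\big(i_*{\textstyle\coprod_\alpha} Y_\alpha,\,i_*Y\big)\lra{\textstyle\prod_\alpha}\Ext^2_\Acal(i_*Y_\alpha,i_*Y)$$
is injective.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item {\normalfont (Theorem \ref{thm AB5} and Corollary \ref{cor AB5})} $\Acal$ is AB5 if and only if $\Xcal$ and $\Ycal$ are AB5 and {\normalfont(U)} and {\normalfont(E)} hold. If $\Acal$ has coproducts, {\normalfont(E)} can be omitted.
\item {\normalfont (Theorem \ref{thm generators})} If the groups $\Ext^1_\Ycal$ are sets, then $\Acal$ has a set of generators if and only if $\Xcal$ and $\Ycal$ do and {\normalfont(B)} holds.
\item {\normalfont (Theorem \ref{thm main})} $\Acal$ is Grothendieck if and only if $\Xcal$ and $\Ycal$ are Grothendieck and {\normalfont(U)}, {\normalfont(B)} and {\normalfont(E)} hold. If $\Acal$ has coproducts or enough injectives, {\normalfont(E)} can be omitted.
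\item {\normalfont (Examples \ref{ex U}, \ref{ex B} and \ref{ex E})} None of the three conditions follows from the other two, even when $\Xcal$ and $\Ycal$ are both the category of vector spaces over a field.
\item {\normalfont (Theorem \ref{thm hearts})} Suppose that $\Rcal$ comes from glueing two smashing t-structures, the one on the quotient being left nondegenerate, along a recollement of triangulated categories with coproducts in which $j_*$ preserves coproducts. Then $\Acal$ is Grothendieck if and only if $\Xcal$ and $\Ycal$ are Grothendieck.
\end{enumerate}}
\medskip

Statement (3) has no hypothesis on the recollement, and Remark \ref{rem compare} shows how the three abelian criteria of \cite{PV} follow from it. Statement (1) replaces directedness by a property of a single functor between the outer terms. By (4), the most optimistic strengthening of \cite{PV} is false: a directed recollement with Grothendieck outer terms need not have a Grothendieck middle term. Statement (5) removes compact generation and the cosuspended TTF triples from \cite[Theorem 5.9]{PV}.

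Condition (B) has a classical precedent. In the Artin glueing of two toposes, the glueing functor has to be accessible (\cite[Expos\'e IV, 9.5]{SGA4}); in our language this is the situation where $i^*$ is exact. The interest of (2) is that a size condition on $i^*j_*$ suffices for recollements that are not comma categories.
\medskip

\noindent\textbf{Structure of the paper.} Section 2 collects notation and standard facts. Section 3 deals with the existence and exactness of colimits. In Section 4 we glue generators, deduce the criterion for Grothendieck categories and give the counterexamples. Section 5 contains the applications to hearts.

\section{Preliminaries}
All categories have small Hom-sets and all functors between additive categories are additive. Coproducts are set-indexed, and direct systems are indexed by directed posets. We write $\Ext^n$ for Yoneda extensions. These groups are not assumed to be sets unless we say so. Results of \cite{PV} are numbered as in the arXiv version.

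\subsection{Direct limits and generators}
An abelian category is \textbf{AB3} if it has coproducts, \textbf{AB4} if moreover they are exact, and \textbf{AB5} if it is AB3 and direct limits are exact. AB5 implies AB4. A set of objects $\Gcal$ \textbf{generates} an object $M$ if no proper subobject of $M$ contains the images of all morphisms from objects of $\Gcal$ to $M$. It is a \textbf{set of generators} if it generates every object; in that case each object has only a set of subobjects. A \textbf{Grothendieck} category is an AB5 category with a set of generators.

By a \textbf{directed union} $M=\sum M_\lambda$ in an AB3 category we mean an increasing family of subobjects of $M$, indexed by a directed poset, whose sum is $M$. By \cite[Proposition V.1.1]{St}, an AB3 category is AB5 if and only if
\begin{equation}\label{lattice}
\Big(\sum M_\lambda\Big)\cap N=\sum (M_\lambda\cap N)
\end{equation}
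for every directed family of subobjects $(M_\lambda)$ and every subobject $N$ of any given object. We use the following well-known reformulation.

\begin{lemma}\label{lem AB5 test}
An AB3 category is AB5 if and only if $\varinjlim M_\lambda\lra M$ is a monomorphism for every directed union $M=\sum M_\lambda$.
\end{lemma}
\begin{proof}
Necessity is clear. If the condition holds, then the direct limit of any directed family of subobjects is its sum. For $(M_\lambda)$ and $N$ as in (\ref{lattice}), right exactness of direct limits then gives an exact sequence
$$\varinjlim(M_\lambda\cap N)\lra \sum M_\lambda\lra \Big(N+\sum M_\lambda\Big)\Big/N\lra 0,$$
and (\ref{lattice}) follows.
\end{proof}

We also need the standard presentation of a direct limit in an AB5 category. Let $(X_\lambda)_{\lambda\in\Lambda}$ be a direct system with direct limit $X$. Let $\Lambda'$ be the directed poset of those finite subsets $\sigma\subseteq\Lambda$ which have a greatest element $m(\sigma)$. Put $B_\sigma=\coprod_{\lambda\in\sigma}X_\lambda$ and let $Z_\sigma$ be the kernel of the split epimorphism $B_\sigma\lra X_{m(\sigma)}$. The map $m\colon\Lambda'\lra\Lambda$ is cofinal, so the direct limit of the split exact sequences $0\to Z_\sigma\to B_\sigma\to X_{m(\sigma)}\to 0$ is an exact sequence
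\begin{equation}\label{presentation}
0\lra Z\lra B\lra X\lra 0,\qquad B=\coprod_{\lambda\in\Lambda}X_\lambda .
\end{equation}
Here $Z=\sum Z_\sigma$ is a directed union, and the maps $Z_\sigma\lra B$ and $B_\sigma\lra B$ are split monomorphisms.

\subsection{Extensions and coproducts}
Whenever a coproduct $\coprod M_\alpha$ exists in an abelian category, there are restriction maps
\begin{equation}\label{Ext map}
\Ext^n\Big(\coprod M_\alpha,N\Big)\lra\prod\Ext^n(M_\alpha,N).
\end{equation}
For $n=1$ this map is injective, because splittings over the $M_\alpha$ assemble to a splitting over the coproduct. If the category is AB4, the map is bijective for all $n\geq1$, by a theorem of Argud\'in-Monroy (\cite{AM}). It is also bijective if there are enough injectives, as one sees from an injective resolution of $N$.

\subsection{Recollements of abelian categories}
Throughout Sections 2--4, $\Rcal$ is a \textbf{recollement} of abelian categories, with notation as in the Introduction. Thus $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*$, $j_!$ and $j_*$ are fully faithful, and $\Img(i_*)=\Ker(j^*)$. We refer to \cite{FP} and \cite[Section 2]{PV} for the basic properties.

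We identify $\Ycal$ with the Serre subcategory $\Img(i_*)$ of $\Acal$. Then $\Ext^1_\Ycal$ is the restriction of $\Ext^1_\Acal$. As $i_*$ is a left adjoint, a colimit in $\Ycal$ is also a colimit in $\Acal$. For $M$ in $\Acal$, the counit and the unit
$$\nu_M\colon j_!j^*M\lra M,\qquad \mu_M\colon M\lra j_*j^*M$$
have kernel and cokernel in $\Ycal$, with $\Coker\nu_M=i^*M$ and $\Ker\mu_M=i^!M$. We put $c(M)=\Img\nu_M$; this is the smallest subobject of $M$ with quotient in $\Ycal$. The subobject $i^!M$ is the torsion part of $M$ for the torsion pair $(\Tcal,\Fcal)=(\Ycal,\Ker i^!)$.

There is a natural morphism $\theta_X\colon j_!X\lra j_*X$, which is both $\mu_{j_!X}$ and $\nu_{j_*X}$, and which satisfies $\mu_M\nu_M=\theta_{j^*M}$. We write
$$K:=i^!j_!=\Ker\theta,\qquad Q:=i^*j_*=\Coker\theta$$
for the two resulting functors $\Xcal\lra\Ycal$. The next two lemmas are standard.

\begin{lemma}\label{lem sequences}
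\begin{enumerate}
\item A short exact sequence $0\to X'\to X\to X''\to 0$ in $\Xcal$ induces a natural exact sequence
$$KX'\lra KX\lra KX''\lra QX'\lra QX\lra QX''.$$
\item For $M$ in $\Acal$ there is a natural exact sequence
$$0\lra\Ker\nu_M\lra Kj^*M\lra i^!M\lra i^*M\lra Qj^*M.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Since $j_!$ is right exact and $j_*$ is left exact, (1) is the snake lemma applied to $\theta$. Statement (2) is the kernel-cokernel sequence of the composition $\mu_M\nu_M$.
\end{proof}

\begin{lemma}\label{lem Ext}
For $N$ in $\Acal$ there is an exact sequence, natural in the object $Y$ of $\Ycal$,
$$0\lra\Ext^1_\Ycal(Y,i^!N)\lra\Ext^1_\Acal(Y,N)\lra\Hom_\Ycal(Y,\Coker\mu_N)\lra\Ext^2_\Acal(Y,i^!N).$$
\end{lemma}
\begin{proof}
For $X$ in $\Xcal$ we have $\Hom_\Acal(Y,j_*X)=0$. Also $\Ext^1_\Acal(Y,j_*X)=0$, since an extension $0\to j_*X\to E\to Y\to0$ is split by $\mu_E$. Hence $\Hom_\Acal(Y,\Img\mu_N)=0$ and $\Ext^1_\Acal(Y,\Img\mu_N)\cong\Hom_\Ycal(Y,\Coker\mu_N)$. Now take the long exact sequence of $0\to i^!N\to N\to\Img\mu_N\to0$.
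\end{proof}

\section{Glueing the axioms AB3 and AB5}

\subsection{Half exact functors}
A functor $G$ between AB5 categories \textbf{preserves directed unions} if $\varinjlim GX_\lambda\lra GX$ is an isomorphism for every directed union $X=\sum X_\lambda$. We do not ask $G$ to preserve monomorphisms. Recall that $G$ is \textbf{half exact} if $GX'\to GX\to GX''$ is exact for every short exact sequence $0\to X'\to X\to X''\to0$. By Lemma \ref{lem sequences}, both $K$ and $Q$ are half exact. The following lemma is modelled on the usual characterisations of finitely generated modules $P$, which it recovers for $G=\Hom(P,-)$.

\begin{lemma}\label{lem half exact}
The following are equivalent for a half exact functor $G$ between AB5 categories.
\begin{enumerate}
\item $G$ preserves directed unions.
\item $\varinjlim GX_\lambda\lra GX$ is an epimorphism for every directed union $X=\sum X_\lambda$.
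\item $\varinjlim GX_\lambda\lra G(\varinjlim X_\lambda)$ is a monomorphism for every direct system $(X_\lambda)$.
\item $\varinjlim G(X/X_\lambda)=0$ for every directed union $X=\sum X_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(2)$\Rightarrow$(3). The presentation (\ref{presentation}) of $X=\varinjlim X_\lambda$ gives a commutative diagram with exact rows
$$\xymatrix{\varinjlim GZ_\sigma\ar[r]\ar[d]&\varinjlim GB_\sigma\ar[r]\ar[d]&\varinjlim GX_\lambda\ar[r]\ar[d]&0\\ GZ\ar[r]&GB\ar[r]&GX.}$$
The left vertical map is an epimorphism by (2). The middle one is a direct limit of the split monomorphisms $GB_\sigma\lra GB$, hence a monomorphism. It follows that the right one is a monomorphism.

(3)$\Rightarrow$(4) holds because $\varinjlim X/X_\lambda=0$.

(4)$\Rightarrow$(2) follows by taking the direct limit of the exact sequences $GX_\lambda\to GX\to G(X/X_\lambda)$.

Finally, (1) implies (2), and (2) and (3) together imply (1).
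\end{proof}

\subsection{Exactness of direct limits}
We first record what is known about descent.

\begin{lemma}[{\cite[Proposition 3.5]{PV}}]\label{lem descent}
If $\Acal$ is AB5, then so are $\Xcal$ and $\Ycal$.
\end{lemma}

Following \cite[Definition 3.6]{PV}, the torsion pair $(\Tcal,\Fcal)$ is \textbf{directed} if $\varinjlim i^!M_\lambda\lra\varinjlim M_\lambda$ is a monomorphism for every direct system $(M_\lambda)$ in $\Acal$. The recollement is called directed if, in addition, the same holds with $c$ in place of $i^!$. The next theorem improves \cite[Theorem 3.9]{PV} for direct limits. In particular, it shows that this second requirement is redundant there.

\begin{theorem}\label{thm AB5}
If $\Acal$ is AB3, the following are equivalent.
\begin{enumerate}
\item $\Acal$ is AB5.
\item $\Xcal$ and $\Ycal$ are AB5 and the torsion pair $(\Tcal,\Fcal)$ is directed.
\item $\Xcal$ and $\Ycal$ are AB5 and $K=i^!j_!$ preserves directed unions.
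\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is immediate from Lemma \ref{lem descent}.

(2)$\Rightarrow$(3). Let $(X_\lambda)$ be a direct system in $\Xcal$ with direct limit $X$. Directedness, applied to $(j_!X_\lambda)$, shows that $\varinjlim KX_\lambda\lra\varinjlim j_!X_\lambda=j_!X$ is a monomorphism. This map factors through $\varinjlim KX_\lambda\lra KX$, so $K$ satisfies condition (3) of Lemma \ref{lem half exact}.

(3)$\Rightarrow$(1). We verify the condition of Lemma \ref{lem AB5 test}. Let $M=\sum M_\lambda$ be a directed union in $\Acal$ and put $X_\lambda=j^*M_\lambda$ and $X=j^*M$. Since $j^*$ is exact and preserves colimits, $X=\sum X_\lambda$ is a directed union. As $\Xcal$ is AB5, we have $X=\varinjlim X_\lambda$.

\textbf{Claim 1:} $\varinjlim c(M_\lambda)\lra c(M)$ is an isomorphism. The maps $i^!M_\lambda\lra i^!M$ are monomorphisms, so Lemma \ref{lem sequences}(2) gives exact sequences
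$$0\lra\Ker\nu_{M_\lambda}\lra KX_\lambda\lra i^!M$$
in $\Ycal$. Since $\Ycal$ is AB5 and $\varinjlim KX_\lambda=KX$, we obtain $\varinjlim\Ker\nu_{M_\lambda}=\Ker\nu_M$. We also have $\varinjlim j_!X_\lambda=j_!X$. The claim follows because $c(M_\lambda)$ is the cokernel of $\Ker\nu_{M_\lambda}\lra j_!X_\lambda$ and direct limits preserve cokernels.

\textbf{Claim 2:} $\varinjlim i^*M_\lambda\lra i^*M$ is a monomorphism. By Lemma \ref{lem sequences}(2) and the axiom AB5 in $\Ycal$, the following commutative diagram has exact rows.
$$\xymatrix{\varinjlim KX_\lambda\ar[r]\ar[d]&\varinjlim i^!M_\lambda\ar[r]\ar[d]&\varinjlim i^*M_\lambda\ar[r]\ar[d]&\varinjlim QX_\lambda\ar[d]\\ KX\ar[r]&i^!M\ar[r]&i^*M\ar[r]&QX}$$
The first vertical map is an isomorphism. The second is a direct limit of monomorphisms in $\Ycal$, hence a monomorphism. For the fourth, Lemma \ref{lem sequences}(1) gives an exact sequence
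$$\varinjlim K(X/X_\lambda)\lra\varinjlim QX_\lambda\lra QX,$$
whose first term vanishes by Lemma \ref{lem half exact}. So the fourth map is a monomorphism, and the claim follows from the four lemma.

To conclude, consider the commutative diagram with exact rows
$$\xymatrix{&\varinjlim c(M_\lambda)\ar[r]\ar[d]&\varinjlim M_\lambda\ar[r]\ar[d]&\varinjlim i^*M_\lambda\ar[r]\ar[d]&0\\ 0\ar[r]&c(M)\ar[r]&M\ar[r]&i^*M\ar[r]&0.}$$
The outer vertical maps are monomorphisms by the two claims, and hence so is the middle one.
\end{proof}

\subsection{Existence of coproducts}
We now remove the assumption that $\Acal$ is AB3. Condition (E) of the Introduction makes sense as soon as $\Ycal$ is AB3. By the facts recalled after (\ref{Ext map}), it then holds whenever $\Acal$ is AB4 or has enough injectives.

\begin{proposition}\label{prop AB3}
If $\Xcal$ is AB3, $\Ycal$ is AB4 and {\normalfont(E)} holds, then $\Acal$ is AB3.
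\end{proposition}
\begin{proof}
We first show that, for every family $(Y_\alpha)$ in $\Ycal$ and every $N$ in $\Acal$, the map
\begin{equation}\label{surj}
\Ext^1_\Acal\Big(\coprod Y_\alpha,N\Big)\lra\prod\Ext^1_\Acal(Y_\alpha,N)
\end{equation}
is surjective. Compare the sequence of Lemma \ref{lem Ext} for $Y=\coprod Y_\alpha$ with the product of the sequences for the $Y_\alpha$. The comparison map is bijective on $\Ext^1_\Ycal(-,i^!N)$ because $\Ycal$ is AB4, it is bijective on the Hom-term, and it is injective on $\Ext^2_\Acal(-,i^!N)$ by (E). The four lemma shows that (\ref{surj}) is surjective.

Now let $(M_\alpha)$ be a family in $\Acal$ and put $Y_\alpha=i^*M_\alpha$. The objects $j_!j^*M_\alpha$ have the coproduct $j_!(\coprod j^*M_\alpha)$ in $\Acal$. The objects $\Ker\nu_{M_\alpha}$ lie in $\Ycal$, so they also have a coproduct in $\Acal$. The cokernel $N$ of the induced map $\coprod\Ker\nu_{M_\alpha}\lra j_!(\coprod j^*M_\alpha)$ is therefore a coproduct of the objects $c(M_\alpha)$.

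Push out each sequence $0\to c(M_\alpha)\to M_\alpha\to Y_\alpha\to0$ along $c(M_\alpha)\lra N$. By the surjectivity of (\ref{surj}), the resulting classes are the restrictions of a single extension $E$ of $\coprod Y_\alpha$ by $N$. Thus we have commutative diagrams
$$\xymatrix{0\ar[r]&c(M_\alpha)\ar[r]\ar[d]&M_\alpha\ar[r]\ar[d]&Y_\alpha\ar[r]\ar[d]&0\\ 0\ar[r]&N\ar[r]&E\ar[r]&\coprod Y_\alpha\ar[r]&0}$$
whose outer vertical maps are the coproduct injections. For any $L$ in $\Acal$ they induce a commutative diagram with exact rows
$$\xymatrix@C=0.5cm{0\ar[r]&\Hom(\coprod Y_\alpha,L)\ar[r]\ar[d]^{\cong}&\Hom(E,L)\ar[r]\ar[d]&\Hom(N,L)\ar[r]\ar[d]^{\cong}&\Ext^1(\coprod Y_\alpha,L)\ar[d]\\ 0\ar[r]&\prod\Hom(Y_\alpha,L)\ar[r]&\prod\Hom(M_\alpha,L)\ar[r]&\prod\Hom(c(M_\alpha),L)\ar[r]&\prod\Ext^1(Y_\alpha,L).}$$
The last vertical map is injective, so the second is bijective by the five lemma. Hence $E$ is a coproduct of the $M_\alpha$.
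\end{proof}

\begin{corollary}\label{cor AB5}
The category $\Acal$ is AB5 if and only if $\Xcal$ and $\Ycal$ are AB5 and {\normalfont(U)} and {\normalfont(E)} hold.
\end{corollary}
\begin{proof}
If $\Acal$ is AB5, then it is AB4, so (E) holds, and Theorem \ref{thm AB5} gives the rest. Conversely, $\Acal$ is AB3 by Proposition \ref{prop AB3} and then AB5 by Theorem \ref{thm AB5}.
\end{proof}

\section{Generators and the Grothendieck property}

\subsection{Bounded functors}
The existence of generators is governed by the following property of $Q$, a variant of Freyd's notion of a petty functor (\cite{Fr}).

\begin{definition}\label{def bounded}
A functor $G\colon\Xcal\lra\Ycal$ between abelian categories is \textbf{bounded} if there is a set $\Scal$ of objects of $\Xcal$ with the following property. For every $X$ in $\Xcal$ and every subobject $Y\subseteq GX$, no proper subobject of $Y$ contains all the subobjects $Y\cap\Img G(f)$, where $f\colon S\lra X$ and $S$ lies in $\Scal$.
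\end{definition}

\begin{lemma}\label{lem bounded}
Suppose that $\Ycal$ is AB5. Then $G$ is bounded if and only if there is a set $\Scal$ for which the property above holds whenever $Y=GX$. If moreover $\Xcal$ is Grothendieck, then $G$ is bounded provided that it preserves directed unions, or that it is accessible (i.e., preserves $\kappa$-directed colimits for some regular cardinal $\kappa$).
\end{lemma}
\begin{proof}
Given such a set $\Scal$, close it under finite direct sums. For a fixed $X$, the subobjects $\Img G(f)$ then form a directed family with sum $GX$, and (\ref{lattice}) gives the property for all $Y$.

Let $\Xcal$ be Grothendieck. Every object of $\Xcal$ is the directed union of those subobjects which are quotients of finite direct sums of generators, and these quotients form a set up to isomorphism. This settles the first case. For the second, $\Xcal$ is locally $\kappa'$-presentable for some regular $\kappa'\geq\kappa$, and we take for $\Scal$ a set of representatives of the $\kappa'$-presentable objects.
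\end{proof}

The following theorem requires no colimits in any of the three categories. Its assumption on $\Ycal$ is part of the standing hypotheses of \cite{PV}, and it holds when $\Ycal$ is Grothendieck. Building generators as extensions between objects from two fixed sets is an idea used in \cite[Theorem 4.4]{PV} and, earlier, in \cite{PS}.

\begin{theorem}\label{thm generators}
Suppose that the groups $\Ext^1_\Ycal(Y,Y')$ are sets. Then $\Acal$ has a set of generators if and only if $\Xcal$ and $\Ycal$ have sets of generators and $Q=i^*j_*$ is bounded.
\end{theorem}
\begin{proof}
Write $p_X\colon j_*X\lra QX$ for the cokernel of $\theta_X$.

Suppose that $\Gcal$ is a set of generators of $\Acal$. By adjunction, $j^*\Gcal$ and $i^*\Gcal$ are sets of generators of $\Xcal$ and $\Ycal$ (as in \cite[Lemma 4.1]{PV}). We show that $\Scal=j^*\Gcal$ is a bound for $Q$. Let $Y\subseteq QX$ and put $M=p_X^{-1}(Y)\subseteq j_*X$. Given $g\colon P\lra M$ with $P$ in $\Gcal$, the composite $P\to M\to j_*X$ equals $j_*(f)\mu_P$ for some $f\colon j^*P\lra X$. Hence $p_X(\Img g)\subseteq Y\cap\Img Q(f)$. So if $Y'\subseteq Y$ contains all the subobjects $Y\cap\Img Q(f)$, then $p_X^{-1}(Y')$ contains the images of all such $g$. It therefore equals $M$, and $Y'=Y$.

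Conversely, let $\Gcal_\Xcal$ and $\Gcal_\Ycal$ be sets of generators and let $\Scal$ be a bound for $Q$. Objects of $\Xcal$ and of $\Ycal$ have only a set of subobjects. We may thus assume that $\Scal$ contains $0$ and is closed under quotients, up to isomorphism. Let $\Gcal$ consist of
\begin{itemize}
\item the objects $j_!P$ with $P$ in $\Gcal_\Xcal$, and
\item the middle terms of representatives of all classes in $\Ext^1_\Acal(P,j_!S/Z)$, where $P$ lies in $\Gcal_\Ycal$, $S$ lies in $\Scal$ and $Z\subseteq KS$.
\end{itemize}
These Ext-groups are sets by Lemma \ref{lem Ext}, so $\Gcal$ is a set. Let $M$ be an object of $\Acal$, put $X=j^*M$, and let $N\subseteq M$ contain the images of all morphisms from objects of $\Gcal$ to $M$. We prove that $N=M$.

\textbf{Claim 1:} $c(M)\subseteq N$. By adjunction, $j^*N$ contains the images of all morphisms from $\Gcal_\Xcal$ to $X$. So $j^*N=X$, and $M/N$ lies in $\Ycal$.

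\textbf{Claim 2:} $N=M$ if $X$ is isomorphic to an object of $\Scal$. By Lemma \ref{lem sequences}(2), $c(M)$ is the quotient of $j_!X$ by a subobject of $KX$. Therefore the pullback of $0\to c(M)\to M\to i^*M\to0$ along any map $P\lra i^*M$ with $P$ in $\Gcal_\Ycal$ has its middle term in $\Gcal$, up to isomorphism. Hence $N/c(M)$ contains the image of every such map, and $N/c(M)=i^*M$.

Now let $M$ be arbitrary. For a subobject $X'\subseteq X$ put $M_{X'}=\mu_M^{-1}(j_*X')$, so that $j^*M_{X'}\cong X'$. By Claim 2, applied to $M_{X'}$, we have $M_{X'}\subseteq N$ whenever $X'$ is isomorphic to an object of $\Scal$. In particular, $i^!M=M_0\subseteq N$.

Put $\pi=p_X\mu_M\colon M\lra QX$ and $Y=\Img\pi$. Since $\Ker p_X=\Img\theta_X=\mu_M(c(M))$, we have
$$\Ker\pi=c(M)+i^!M\subseteq N\qquad\text{and}\qquad\mu_M(M)=p_X^{-1}(Y).$$
Let $f\colon S\lra X$ be a morphism with $S$ in $\Scal$, and let $X'$ be its image. Then
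$$\pi(N)\supseteq\pi(M_{X'})=p_X\big(p_X^{-1}(Y)\cap j_*X'\big)=Y\cap p_X(j_*X')\supseteq Y\cap\Img Q(f).$$
As $\Scal$ is a bound for $Q$, it follows that $\pi(N)=Y$. Together with $\Ker\pi\subseteq N$, this gives $N=M$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm main}
Let $\Rcal$ be any recollement of abelian categories. Then $\Acal$ is Grothendieck if and only if $\Xcal$ and $\Ycal$ are Grothendieck and {\normalfont(U)}, {\normalfont(B)} and {\normalfont(E)} hold. Condition {\normalfont(E)} can be omitted if $\Acal$ has coproducts or enough injectives. Condition {\normalfont(B)} can be replaced by the accessibility of $i^*j_*$.
\end{theorem}
\begin{proof}
If $\Acal$ is Grothendieck, then it has enough injectives, so the groups $\Ext^1_\Ycal$ are sets. The same is true if $\Ycal$ is Grothendieck. The equivalence therefore follows from Corollary \ref{cor AB5} and Theorem \ref{thm generators}. If $\Acal$ has coproducts, we may use Theorem \ref{thm AB5} in place of Corollary \ref{cor AB5}, and if it has enough injectives, then (E) holds automatically.

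For the last assertion, accessibility implies (B) by Lemma \ref{lem bounded}. Conversely, if $\Acal$ is Grothendieck, then $j_*$ is a right adjoint between locally presentable categories and hence accessible (\cite[Proposition 2.23]{AR}). As $i^*$ preserves colimits, $i^*j_*$ is accessible.
\end{proof}

\begin{remark}\label{rem compare}
Let $\Acal$ be AB3 and let $\Xcal$ and $\Ycal$ be Grothendieck. The criteria of \cite[Section 4]{PV} are the following special cases.
\begin{enumerate}
\item Suppose that $i^!$ commutes with direct limits (\cite[Corollary 4.5]{PV}). Then so does $K$, and (U) holds. For a direct system with $\varinjlim X_\lambda=X$ we have $i^!(\varinjlim j_*X_\lambda)=0$, so $\varinjlim j_*X_\lambda$ embeds in $j_*X$. Dividing by the image of $j_!X$ shows that $\varinjlim QX_\lambda$ embeds in $QX$. By Lemmas \ref{lem half exact} and \ref{lem bounded}, (B) holds.
\item Suppose that $i^!$ is exact (\cite[Proposition 4.7]{PV}). Applying $i^!$ to the epimorphism $j_*X\lra QX$ gives $Q=0$, so (B) holds, and directedness gives (U). The existence of products, assumed in \cite{PV}, is not needed.
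\item Suppose that $i^*$ is exact (\cite[Proposition 4.9]{PV}). Applying $i^*$ to the monomorphism $KX\lra j_!X$ gives $K=0$, so (U) holds. The further assumption made in \cite{PV} is that one object $j_*S$ generates all the objects $j_*X$. Since $j_*$ is full, this implies (B).
\end{enumerate}
\end{remark}

\subsection{Independence of the conditions}
Let $k$ be a field and let $\Xcal=\Ycal$ be the category of $k$-vector spaces. Take functors $F,G\colon\Xcal\lra\Ycal$; they are automatically exact. We use the construction of \cite{MV} for the zero transformation $F\lra G$. The category $\Acal(F,G)$ has as objects the quadruples $(X,Y,a,b)$ with
$$FX\overset{a}{\lra}Y\overset{b}{\lra}GX,\qquad ba=0,$$
and as morphisms the compatible pairs of linear maps. It is abelian, with kernels and cokernels computed componentwise. It is the middle term of a recollement in which $j^*$, $i^*$ and $i^!$ send $(X,Y,a,b)$ to $X$, $\Coker a$ and $\Ker b$ respectively, and
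$$i_*Y=(0,Y,0,0),\qquad j_!X=(X,FX,1,0),\qquad j_*X=(X,GX,0,1).$$
In particular, $K=F$ and $Q=G$.

The coproduct of a family $(X_\alpha,Y_\alpha,a_\alpha,b_\alpha)$ has first component $X=\coprod X_\alpha$. Its second component $Y$ is the pushout of $\coprod Y_\alpha\longleftarrow\coprod FX_\alpha\lra FX$, and $b$ is induced by the $b_\alpha$ and by zero on $FX$. Since $\coprod FX_\alpha\lra FX$ is injective, there is a natural exact sequence
$$0\lra\coprod Y_\alpha\lra Y\lra FX\Big/\coprod FX_\alpha\lra0,$$
whose outer terms are exact functors of the family. Hence $\Acal(F,G)$ is AB4, and (E) holds.

Note also that a full subcategory of $\Acal(F,G)$ which is closed under finite direct sums, subobjects and quotients, and which contains the images of $i_*$, $j_!$ and $j_*$, is abelian and inherits the recollement, with the same $\Xcal$, $\Ycal$, $K$ and $Q$.

\begin{example}[Only (U) fails]\label{ex U}
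Take $FX=X^{\mathbb N}$ and $G=0$. A sequence of linearly independent vectors lies in no finite dimensional subspace, so $F$ does not preserve directed unions. Thus $\Acal(F,0)$ is AB4 and has a generator, but it is not AB5. This is the phenomenon observed in \cite[Subsection 5.1]{PV}.
\end{example}

\begin{example}[Only (B) fails]\label{ex B}
Take $F=0$ and let $GX=X^{**}$ be the double dual. Then $\Acal(0,G)$ is AB5 by Theorem \ref{thm AB5}, so the recollement is directed. We show that $G$ is not bounded.

Given a set $\Scal$ of vector spaces, choose an infinite cardinal $\kappa$ bounding their dimensions and a set $I$ with $|I|>\kappa$. Put $X=k^{(I)}$, so that $X^*=k^I$. The vectors whose support has cardinality at most $\kappa$ form a proper subspace $W$ of $k^I$. Choose a nonzero $\varphi$ in $X^{**}$ which vanishes on $W$. Finitely many maps from objects of $\Scal$ to $X$ all factor through some $k^{(J)}$ with $J\subseteq I$ and $|J|\leq\kappa$. So if $\varphi$ were in the sum of the images of the corresponding maps $G(f)$, it would factor through the projection $k^I\lra k^J$. But $W$ maps onto $k^J$, and this would force $\varphi=0$.

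By Theorem \ref{thm generators}, the AB5 category $\Acal(0,G)$ has no set of generators. Thus generators do not glue, even along directed recollements with $i^*$ exact.
\end{example}

\begin{example}[Only (E) fails]\label{ex E}
Let $F=G$ be the identity functor. Then $\Acal(1,1)$ is the category of modules over a five-dimensional algebra. Let $\Acal$ be the full subcategory of those objects for which $ab\colon Y\lra Y$ has finite rank. It inherits the recollement, and (U) and (B) hold because $K$ and $Q$ are the identity.

Let $P$ be the object of $\Acal$ in which $X$ has basis $x$ and $Y$ has basis $y,y'$, with $b(y)=x$, $a(x)=y'$ and $b(y')=0$. Suppose that countably many copies of $P$ had a coproduct $E$ in $\Acal$, with injections $u_n$. There would be morphisms $p_m\colon E\lra P$ with $p_mu_n=\delta_{mn}1_P$. The vectors $u_n(y')=ab(u_n(y))$ would then be linearly independent, contradicting the finite rank of $ab$ on $E$. So $\Acal$ is not AB3, and (E) fails by Proposition \ref{prop AB3}.

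Thus coproducts do not glue. Moreover, $\Acal$ and the Grothendieck category $\Acal(1,1)$ have the same $\Xcal$, $\Ycal$, $K$ and $Q$. Hence (E) cannot be replaced by any condition on these data alone.
\end{example}

\begin{remark}
It is asked in \cite[Question 4.10]{PV} whether, for $\Acal$ AB3 and generators $G_\Xcal$ and $G_\Ycal$ of $\Xcal$ and $\Ycal$, the subobjects of finite direct sums of copies of $j_*G_\Xcal\oplus j_!G_\Xcal\oplus i_*G_\Ycal$ generate $\Acal$. Example \ref{ex B} gives a negative answer. The answer is negative even for the module category $\Acal(1,1)$, whichever generators are chosen. Indeed, all these subobjects satisfy $ab=0$, a condition stable under coproducts and quotients, whereas $P$ does not.
\end{remark}

Our last example shows that Theorem \ref{thm AB5} is specific to direct limits. Even when $\Acal$ has coproducts, their exactness is not determined by $\Xcal$, $\Ycal$, $K$ and $Q$.

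\begin{example}\label{ex AB4}
Take $FX=X^{\mathbb N}$ and let $G$ be the identity. The objects with $a\circ F(b)=0$ form a subcategory $\Acal'$ of the AB4 category $\Acal(F,G)$ which inherits the recollement. Dividing $Y$ by $\Img(a\circ F(b))$ gives a left adjoint to the inclusion, so $\Acal'$ is AB3. Consider the coproduct in $\Acal'$ of countably many copies of the monomorphism $(k,0,0,0)\lra j_*k$, and put $X=k^{(\mathbb N)}$. The source of this map has second component $FX/\coprod_{\mathbb N} Fk\neq0$, onto which $a$ is surjective. Its target is $j_*X$, in which $a=0$. The map therefore vanishes on the second component, and $\Acal'$ is not AB4.
\end{example}

\section{Hearts of glued t-structures}

\subsection{The criterion for hearts}
As in \cite{PV}, we write a t-structure as a pair $(\Ucal,\Vcal)$ with $\Hom(\Ucal,\Vcal)=0$ and $\Ucal[1]\subseteq\Ucal$. Its heart is $\Ucal\cap\Vcal[1]$. It is \textbf{left nondegenerate} if $\bigcap_n\Ucal[n]=0$ and \textbf{smashing} if $\Vcal$ is closed under coproducts. In a triangulated category with coproducts every heart is AB3. The heart of a smashing t-structure is closed under coproducts, and its cohomological functor preserves them (\cite[Propositions 3.2 and 3.3]{PS}).

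In this section, $\Dcal$ is a triangulated category with coproducts which is a recollement of triangulated categories $\Ycal$ and $\Xcal$. We keep the usual names for the six functors and put $\Phi=i^*j_*\colon\Xcal\lra\Ycal$. We fix t-structures $(\Ucal_\Xcal,\Vcal_\Xcal)$ and $(\Ucal_\Ycal,\Vcal_\Ycal)$, with hearts $\Hcal_\Xcal$ and $\Hcal_\Ycal$. By \cite[Section 1.4]{BBD}, they glue to a t-structure in $\Dcal$ with
$$\Vcal_\Dcal=\{Z : j^*Z\in\Vcal_\Xcal,\ i^!Z\in\Vcal_\Ycal\},$$
whose heart $\Hcal_\Dcal$ is a recollement of $\Hcal_\Ycal$ and $\Hcal_\Xcal$.

\begin{corollary}\label{cor hearts}
The heart $\Hcal_\Dcal$ is Grothendieck if and only if $\Hcal_\Xcal$ and $\Hcal_\Ycal$ are Grothendieck, the functor $H^{-1}_\Ycal\Phi\colon\Hcal_\Xcal\lra\Hcal_\Ycal$ preserves directed unions, and the functor $H^0_\Ycal\Phi\colon\Hcal_\Xcal\lra\Hcal_\Ycal$ is bounded. The last condition can be omitted if $\Dcal$ is well generated and either both given t-structures are generated by sets of objects or the glued t-structure is smashing.
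\end{corollary}
\begin{proof}
For $X$ in $\Hcal_\Xcal$, consider the triangle $j_!X\to j_*X\to i_*\Phi X\to j_!X[1]$. The functor $j_!$ is right t-exact, $j_*$ is left t-exact and $i_*$ is t-exact. Taking cohomology, we obtain an exact sequence
$$0\lra i_*H^{-1}_\Ycal\Phi X\lra H^0_\Dcal j_!X\lra H^0_\Dcal j_*X\lra i_*H^0_\Ycal\Phi X\lra0.$$
The middle map is $\theta_X$ for the recollement of hearts, so $K=H^{-1}_\Ycal\Phi$ and $Q=H^0_\Ycal\Phi$. Since $\Hcal_\Dcal$ is AB3, Theorem \ref{thm main} gives the first assertion.

For the second, the remaining conditions make $\Hcal_\Dcal$ AB5, by Theorem \ref{thm AB5}. If the given t-structures are generated by sets $\Scal_\Xcal$ and $\Scal_\Ycal$, then the glued one is generated by $j_!\Scal_\Xcal\cup i_*\Scal_\Ycal$. By \cite[Corollary B]{Sa}, the heart of a set-generated t-structure in a well generated category has a set of generators. In the other case we use \cite[Proposition 5.2]{PV}: an AB5 heart of a smashing t-structure in a well generated category is Grothendieck.
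\end{proof}

\begin{example}
Let $A$ and $B$ be rings and let $M$ be an $A$-$B$-bimodule. Let $R$ be the triangular matrix ring whose right modules are the triples $(Y_A,\,X_B,\,Y\otimes_AM\to X)$. Then $D(R)$ is a recollement of $\Ycal=D(A)$ and $\Xcal=D(B)$ with $\Phi=\mathbf{R}\!\Hom_B(M,-)$. Glue the standard t-structure in $D(A)$ with the shifted one in $D(B)$ whose heart is $(\mathsf{Mod}\text{-}B)[n]$. Then $K=\Ext^{n-1}_B(M,-)$ and $Q=\Ext^n_B(M,-)$, and the latter functor is accessible. So the glued heart is Grothendieck if and only if $\Ext^{n-1}_B(M,-)$ preserves directed unions. For $n=1$, this says precisely that $M_B$ is finitely generated. The example in \cite[Subsection 5.1]{PV} is the case $A=B=k$, $M=k^{(\mathbb N)}$ and $n=1$.
\end{example}

\subsection{Glueing functors that preserve coproducts}
The conditions of Corollary \ref{cor hearts} can be checked with the following proposition. In compactly generated categories, such continuity properties of cohomological functors are usually derived from Krause's theory of purity (\cite{Kr}); see \cite{SS} for extensions of that theory. The argument below needs no generators.

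\begin{proposition}\label{prop cohomological}
Let $\Ecal$ be a triangulated category with coproducts, and let $(\Ucal,\Vcal)$ be a smashing, left nondegenerate t-structure in $\Ecal$ whose heart $\Hcal$ is AB5. Let $G\colon\Ecal\lra\Bcal$ be a coproduct-preserving cohomological functor to an AB5 category. Then the restriction of $G$ to $\Hcal$ preserves directed unions.
\end{proposition}
\begin{proof}
The restriction is half exact, so it suffices to verify condition (2) of Lemma \ref{lem half exact}. Let $Z^0=\sum Z^0_\lambda$ be a directed union in $\Hcal$. Iterating the presentation (\ref{presentation}), we obtain directed unions $Z^n=\sum_{\lambda\in\Lambda_n}Z^n_\lambda$ and exact sequences
$$0\lra Z^{n+1}\lra B^n\lra Z^n\lra0,\qquad B^n=\coprod_{\lambda\in\Lambda_n}Z^n_\lambda,$$
in $\Hcal$, such that each $Z^{n+1}_\sigma\lra B^n$ is a split monomorphism. These sequences define triangles with connecting morphisms $\delta_n\colon Z^n[n]\lra Z^{n+1}[n+1]$, and hence exact sequences
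$$G(B^n[n])\lra G(Z^n[n])\xrightarrow{\ G\delta_n\ }G(Z^{n+1}[n+1])\lra G(B^n[n+1]).$$
Let $I^n\subseteq G(Z^n[n])$ be the sum of the images of the objects $G(Z^n_\lambda[n])$. We must show that $I^0=GZ^0$.

Since the t-structure is smashing, $B^n$ is also the coproduct of the $Z^n_\lambda$ in $\Ecal$. As $G$ preserves coproducts, $\Ker G\delta_n=I^n$. Next, each map $G(Z^{n+1}_\sigma[n+1])\lra G(B^n[n+1])$ is a monomorphism. So the image of $G(Z^{n+1}_\sigma[n+1])$ in $G(Z^{n+1}[n+1])$ meets $\Img G\delta_n$ trivially. These images form a directed family with sum $I^{n+1}$, and (\ref{lattice}) gives
$$\Img G\delta_n\cap\Ker G\delta_{n+1}=\Img G\delta_n\cap I^{n+1}=0.$$
By induction, the kernel of $GZ^0\lra G(Z^n[n])$ is $I^0$ for every $n\geq1$. Since $\Bcal$ is AB5, $I^0$ is also the kernel of $GZ^0\lra\varinjlim_n G(Z^n[n])$.

It remains to see that this direct limit vanishes. Consider the Milnor triangle
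$$\coprod_n Z^n[n]\xrightarrow{\ 1-\delta\ }\coprod_n Z^n[n]\lra W\lra\Big(\coprod_n Z^n[n]\Big)[1].$$
Fix an integer $m$ and an object $V$ in $\Vcal[m]$. The towers $\Hom(Z^n[n],V)$ and $\Hom(Z^n[n+1],V)$ are zero for $n\geq m$. Hence $1-\delta$ and its shift induce bijections on $\Hom(-,V)$, and $\Hom(W,V)=0$. Thus $W$ lies in $\Ucal[m]$ for every $m$, and $W=0$. It follows that $1-\delta$ is an isomorphism, and so $\varinjlim_n G(Z^n[n])=\Coker G(1-\delta)=0$.
\end{proof}

\begin{theorem}\label{thm hearts}
Suppose that $\Phi=i^*j_*$ preserves coproducts, which is the case if $j_*$ does. Suppose also that the t-structures in $\Xcal$ and $\Ycal$ are smashing and that the one in $\Xcal$ is left nondegenerate. Then $\Hcal_\Dcal$ is Grothendieck if and only if $\Hcal_\Xcal$ and $\Hcal_\Ycal$ are Grothendieck.
\end{theorem}
\begin{proof}
Necessity is part of Corollary \ref{cor hearts}. Conversely, suppose that $\Hcal_\Xcal$ and $\Hcal_\Ycal$ are Grothendieck. The functors $H^{-1}_\Ycal\Phi$ and $H^0_\Ycal\Phi$ from $\Xcal$ to $\Hcal_\Ycal$ are cohomological and preserve coproducts. By Proposition \ref{prop cohomological}, their restrictions to $\Hcal_\Xcal$ preserve directed unions. The second restriction is then bounded by Lemma \ref{lem bounded}, and Corollary \ref{cor hearts} applies.
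\end{proof}

\begin{remark}
Theorem \ref{thm hearts} contains the equivalence in \cite[Theorem 5.9(2)]{PV}. In that setting $j_*$ has a right adjoint, and the two t-structures are nondegenerate. They are also smashing, because each class $\Vcal$ is the left half of a further torsion pair. We do not know whether left nondegeneracy can be dropped from Theorem \ref{thm hearts}. Corollary \ref{cor hearts} holds without it.
\end{remark}

\end{document}
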